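# Essential higher dimensional Lax pairs of third order semi-linear systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every equation $u_t=u_{xxx}+H(u,u_x,u_{xx})$ is known to have infinitely many (2+1)-dimensional Lax pairs of one special form. In this letter the operators of the pair, their differential order and the number of extra dimensions are left free. We find all $H$ for which some pair is essential, meaning that no gauge transformation reduces it to a finite dimensional Lie algebra. An essential pair exists if and only if differential substitutions take the equation into a linear equation or into the third order Burgers, KdV, Krichever–Novikov or Calogero–Degasperis equation. One extra dimension is then enough. The previously known pairs are pure gauge, and the KdV–Burgers equation has no essential pair in any dimension.

---

A Lax pair is valuable as far as the linear system retains something of the nonlinear one. Lou [1] showed that every equation
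$$u_t=K\equiv u_3+H(u,u_1,u_2),\qquad u_k=\partial_x^ku \tag{1}$$
(we have reversed the sign of $t$) has infinitely many (2+1)-dimensional Lax pairs. He asked what higher dimensional pairs can reveal about chaotic and turbulent systems; see also [2]. Existence does not settle this, since fake pairs occur already in (1+1) dimensions [3,4]. Here we drop the ansatz of [1] and decide, for every $H$, whether there is a pair whose extra dimensions cannot be removed.

By a higher dimensional Lax pair of (1) we mean a system
$$\psi_x+A\psi=0,\qquad \psi_t+B\psi=0 \tag{2}$$
for a vector $\psi(x,t,y_1,\dots,y_n)$ that is compatible by virtue of (1). The entries of $A$ and $B$ are differential or formal pseudo-differential operators in the $y$'s. Their coefficients depend on $x,t,y$ and a finite set of the $u_k$. A spectral parameter counts as one of the $y$'s. An equation $\psi_{xy}=U\psi$ is read as $\psi_x=\partial_y^{-1}U\psi$, so the pairs of [1,2] are included. All functions are complex analytic and all considerations are local.

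We absorb the explicit derivatives $\partial_x,\partial_t$ into $A,B$. With $\partial_k=\partial/\partial u_k$, compatibility reads
$$[\nabla,\nabla_t]=0,\quad \nabla=D+A,\quad \nabla_t=D_t+B,\quad D=\sum u_{k+1}\partial_k,\quad D_t=\sum D^k(K)\partial_k. \tag{3}$$
Let $\mathcal F$ be the field of meromorphic functions of finitely many $u_k$. Let $\mathfrak g$ be the Lie algebra of our operators, with scalars extended to $\mathcal F$. Angle brackets denote $\mathcal F$-spans. Operators act on $h\in\mathfrak g$ by commutator, and we write $h'=[\nabla,h]$ and $H_k=\partial_kH$.

Put $\Gamma_k=0$ for large $k$, $\Gamma_{k-1}=\partial_kA-\Gamma_k'$ and $\nabla_k=\partial_k+\Gamma_k$. Then
$$[\nabla_k,\nabla]=\nabla_{k-1}\quad(k\ge0),\qquad \nabla_{-1}=\Gamma_{-1}\equiv C. \tag{4}$$
Here $C$ is the characteristic element of Marvan [5] and Sakovich [4], and $V=\langle C,C',C'',\dots\rangle$ is the span of Sakovich's cyclic basis. We call the gauge invariant $d=\dim V$ the *rank* of the pair, and we call the pair *essential* if $d=\infty$.

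The elements $\Omega_{ij}=[\nabla_i,\nabla_j]$ and $Q_k=[\nabla_k,\nabla_t]-\sum_{j\ge0}\partial_k(D^jK)\nabla_j$ lie in $\mathfrak g$ and vanish when an index is large. With $Q_{-1}=-\nabla_tC$, the Jacobi identity gives
$$\Omega_{i-1,j}=-\Omega_{ij}'-\Omega_{i,j-1},\qquad Q_{k-1}=(\partial_kK)C-Q_k'\qquad(i,j,k\ge0). \tag{5}$$
Thus $Q_k\in V$, $Q_k=0$ for $k\ge3$, and we recover Marvan's identity
$$\nabla_tC=C'''-(H_2C)''+(H_1C)'-H_0C. \tag{6}$$
A finite dimensional $\nabla$-invariant subspace of $\mathfrak g$ is invariant under every $\nabla_k$, $k\ge-1$. This is clear for large $k$, and follows from (4) by descending induction.

First let $d<\infty$. Then $V$ is invariant under $\nabla$, $\nabla_t$, the $\nabla_k$ and $\mathrm{ad}\,C$. So it is a Lie algebra, and by (5) it contains all $\Omega_{ij}$. We argue as in the holonomy theorem [6]; a related normal form is used in [7].

Choose a generic point $u^*$ and put $R=\sum(u_k-u_k^*)\partial_k$. The equation $RG=-\sum(u_k-u^*_k)\Gamma_kG$ has a formal power series solution with $G(u^*)=1$. After the gauge transformation by $G$ we have $R=\sum(u_k-u_k^*)\nabla_k$. A basis $h_i$ of $V$ then satisfies $Rh_i=\sum r_{ij}h_j$ with $r_{ij}(u^*)=0$, so its Taylor coefficients lie in $\mathfrak v=\sum\mathbb C\,h_i(u^*)$.

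Commuting $R$ with $\nabla_j$, $\nabla$ and $\nabla_t$ shows that $(R+1)\Gamma_j\in V$, and that $RA$ and $RB$ are combinations of the $\Gamma_j$ and $Q_j$. Hence $A$ and $B$ take values in $\mathfrak v+\mathbb CA(u^*)+\mathbb CB(u^*)$. By (3) and the invariance of $V$, this is a Lie algebra of dimension at most $d+2$. The extra variables only carry a representation of it. If $d=0$, the new $A$ and $B$ do not depend on $u$ at all.

From now on let $d=\infty$. Let $\mathfrak t$ be the sum of all finite dimensional $\nabla$-invariant subspaces $M\subset\mathfrak g$. It is a subalgebra, invariant under the $\nabla_k$. It is also invariant under $\nabla_t$, because $M+\nabla_tM$ is again such a subspace. We replace $\mathfrak g$ by the normalizer of $\mathfrak t$ modulo $\mathfrak t$. Then $C\neq0$, all the formulas above persist, and:

**(P)** *No nonzero finite dimensional subspace of $\mathfrak g$ is $\nabla$-invariant.*

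Such a $\mathfrak g$ is a union of free $\mathcal F[\nabla]$-modules, so (P) survives when we shrink the domain and thereby enlarge $\mathcal F$.

In the next step we bound the order of the pair. Put $s_k=\nabla_kC$, and let $s_k=0$ for $k>N$, where $N\geq2$. Applying $\nabla_{N+2}$ to (6) gives $3s_N'-2H_2s_N=(\partial_NH_2)C$. By (P), $s_N=0$ if $N\ge3$. So $s=s_2$ satisfies
$$3s'-2H_2s=H_{22}C. \tag{7}$$
By (5), the only $\Omega_{ij}$ with $i>j\ge0$ that can be nonzero is $\Omega_{10}=-s$.

If $H_{22}=0$, then $s=0$ and the $\nabla_k$, $k\ge0$, commute. We take them as the new $\partial_k$ and redefine $A,B$ by (3). Then (4) gives $A=A(u)$ and $A_u=C$.

If $H_{22}\ne0$, then $s$ and $C$ are independent by (P). Applying $\nabla_k$ to (7) in descending order gives $\nabla_ks=0$ for $k\ge2$ and $3\nabla_1s=3H_{22}s+H_{222}C$. One more application of $\nabla_2$ gives $4H_{222}s+H_{2222}C=0$, so $H_{222}=0$. Write
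$$H_{22}=-\frac{3\Lambda_1}{2\Lambda},\qquad p=\Lambda^{3/2}s,\qquad F_{11}=-\Lambda^{-3/2},$$
where $\Lambda$ and $F$ are functions of $u,u_1$. The operators $\nabla_0-F_1p,\nabla_1,\nabla_2,\dots$ commute, and we take them as the new $\partial_k$. Then $A=Fp(u)+Y(u)$ and $C=A_u-(F_1p)'$, with $p'=u_1p_u+[Y,p]$. Comparison with (7) gives
$$Fp_u+Y_u+\left(2\Lambda^{-1/2}\Lambda_1^{-1}-F_1\right)p'\equiv0\pmod p. \tag{8}$$
Differentiating in $u_1$ gives $\Lambda_1p_u\equiv\Lambda_{11}p'$, and then $\Lambda_{111}=0$. The same quadratic polynomial appears in the symmetry approach [9]. After a point transformation, $\Lambda$ is $\xi$, $\xi^2$ or $\xi^2+1$, where $\xi=u_1+\gamma(u)$.

For $\Lambda=\xi$ take $F=4\sqrt\xi$. Then $p_u\equiv Y_u\equiv0$. Rescaling $p$ and changing $u$, we get
$$A=\delta+ve,\qquad u_1=\chi(u,v)=v^2+\chi_1(u)v+\chi_0(u), \tag{9}$$
where $\delta$ and $e$ are constant, that is, annihilated by all $\partial_k$.

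For $\Lambda=\xi^2$ take $F=-1/(2\xi)$ and choose $u$ so that $\gamma$ is constant. For $\Lambda=\xi^2+1$ take $F=-\sqrt\Lambda$. In both cases (8) and its derivative give $[Y,p]\equiv\gamma p_u$ and $Y_u\equiv0$. Pass to coordinates $u,\theta,\theta_1,\dots$, with $\theta$ defined below and $z=\exp\theta$. After multiplying $p$ by a number we have $\nabla=\sum\theta_{k+1}\partial/\partial\theta_k+\mathcal A$, where
$$\mathcal A=zE_++z^{-1}E_-+\delta,\qquad [\delta,E_\pm]\in\Delta_1\equiv\langle E_+,E_-\rangle. \tag{10}$$
Here $\delta=Y-\gamma\partial_u$ and, respectively,
$$\xi=z,\ \ E_+=\partial_u,\ \ E_-=p\qquad\text{or}\qquad \xi=\sinh\theta,\ \ E_\pm=\tfrac12(p\pm\partial_u). \tag{11}$$
By (P), $p_u\notin\langle p\rangle$, so $[E_+,E_-]\notin\Delta_1$. For a function $f$, $X(f)$ will denote the action of the vector field part of $X$.

We now make the prolongation calculation of Wahlquist and Estabrook [8], both for (10) and for $H_{22}=0$. In the latter case we put $\theta=u$, $\mathcal A=A$ and $\mathcal B=B$; in the former, $\mathcal B=K\partial_u+B$. Let $c=\mathcal A_\theta$, $\sigma=c_\theta$ and $\hat c=[\mathcal A,c]$. Splitting (3) with respect to $\theta_k$, $k\ge2$, gives
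$$\mathcal B=\theta_2c-\tfrac12\theta_1^2\sigma-\theta_1\hat c+\varphi c+B^0, \tag{12}$$
$$\tfrac12\theta_1^3\sigma_\theta+\tfrac32\theta_1^2[\mathcal A,\sigma]+\theta_1[\mathcal A,\hat c]\equiv\varphi(\theta_1\sigma+\hat c)+\theta_1B^0_\theta+[\mathcal A,B^0]\pmod c. \tag{13}$$
Here $B^0$ is independent of $\theta_1,\theta_2,\dots$, and $\varphi=\varphi(u,\theta,\theta_1)$ is such that $\varphi_{\theta_1}$ is the coefficient of $\theta_2$ in $\theta_t$. For (10), two $\theta_1$-derivatives of (13) modulo $\Delta_1$ show that $\varphi$ is linear in $\theta_1$.

Let $H_{22}=0$. If $\sigma\in\langle c\rangle$, then $A=\delta+v(u)e$ with constant $\delta,e$, and we set this case aside. Otherwise $c,\sigma,\hat c$ are independent. Indeed, if $\hat c\in\langle c,\sigma\rangle$, then this plane contains $\sigma_\theta$ by (13), hence also $[\mathcal A,\sigma]=\hat c_\theta$, and it violates (P). Four $\theta_1$-derivatives of (13) now show that $\varphi$ is quadratic. A point transformation removes the term $u_1u_2$ from $H$ and makes $\varphi$ linear.

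In both situations we may therefore put $\varphi=\frac32m\theta_1$, and we obtain
$$\sigma_\theta=\rho c,\quad[\mathcal A,\sigma]=m\sigma+nc,\quad B^0_\theta=[\mathcal A,\hat c]-\tfrac32m\hat c+\lambda c,\quad[\mathcal A,B^0]=gc, \tag{14}$$
$$\theta_t=\theta_3+\tfrac32D(m\theta_1)-\tfrac12\rho\theta_1^3-\tfrac32n\theta_1^2+\lambda\theta_1+g. \tag{15}$$
When $H_{22}=0$, the derivative of the second equation in (14) is
$$[c,\sigma]+\rho\hat c=(m_u+n)\sigma+(\rho m+n_u)c, \tag{16}$$
and one more derivative gives $\rho_u=0$. If $\rho\ne0$, scale it to 1. Then (10) holds again, with constant $E_\pm,\delta\in\mathfrak g$, and $[E_+,E_-]\notin\Delta_1$ by (16).

Four types of pair are left:

- (a) $A=\delta+ve$ with $v=v(u)$;
- (b) $A$ quadratic in $u$, satisfying (14) with $\rho=0$;
- (c) the form (9);
- (d) the form (10).

Below we write $Xh$ for $[X,h]$ when $X$ is $E_\pm$, $\delta$ or $T$.

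*Type (d).* Put $Z=[\sigma,c]=-2[E_+,E_-]$, $\Delta_2=\Delta_1+\langle Z\rangle$ and $\Delta_3=\Delta_2+\langle E_+Z,E_-Z\rangle$. These spaces are $\delta$-invariant. The matrix of $\delta$ on $E_\pm$ is independent of $\theta$, so $m=m_+z^2+m_0+m_-z^{-2}$ and its trace is $2m_0$. Modulo $\Delta_1$ we find $[\mathcal A,\hat c]\equiv[\sigma,Z]+(4m_0-m)Z$. Hence $B^0\equiv[c,Z]+fZ+T$, where $T_\theta=0$ and $f_\theta=4m_0-\frac52m$. The last equation of (14) gives
$$z^2E_+^2Z-z^{-2}E_-^2Z+f[\sigma,Z]+\delta[c,Z]+[\sigma+\delta,T]\equiv0\pmod{\Delta_2}. \tag{17}$$
Reading this modulo $\Delta_3$, we get $E_\pm^2Z\in\Delta_3$. Therefore
$$E_+E_-Z=E_-E_+Z\notin\Delta_3, \tag{18}$$
since otherwise $\Delta_3\cap\mathfrak g$ violates (P). It follows that $E_+Z$ and $E_-Z$ are independent modulo $\Delta_2$. By (17), both $fz$ and $fz^{-1}$ are then combinations of $z^{-2},\dots,z^2$. This forces $m=0$, so $\delta E_\pm=\pm nE_\pm$.

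In the cases (11), the vector field parts of these relations give $n=\gamma_u=0$. So $n$ is always constant. Integrating (14), we can write $B^0=[c,Z]-nZ+k\sigma-k_\theta c+T$, with $k-k_{\theta\theta}=\lambda+n^2$ and $T_\theta=0$. Then
$$z^2E_+^2Z-z^{-2}E_-^2Z+[\sigma+\delta,T]-k_\theta Z+\ell\sigma+jc=0, \tag{19}$$
where $\ell=\mathcal A(k)-nk_\theta$ and $j=nk-\mathcal A(k_\theta)-g$. So $k_\theta$, $z(\ell+j)$ and $z^{-1}(\ell-j)$ are combinations of $z^{-2},\dots,z^2$. The terms $z^{\pm1}$ of $k$ can be absorbed into $T$, which leaves $k=k_+z^2+k_0+k_-z^{-2}+k_*\theta$.

The coefficients of $z^{\pm1}$ in (19) show that $T$ preserves $\Delta_1$, and so does $[\delta,T]$. The coefficient of $z^0$ puts $[\delta,T]$ in $\Delta_2$. No nonzero element of $\Delta_2$ preserves $\Delta_1$, so $[\delta,T]=0$ and $k_*=0$. Let $\ell_i,j_i$ be the coefficients of $z^i$. We obtain $j_{\pm1}=\pm\ell_{\pm1}$ and
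$$E_\pm^2Z=2k_\pm Z\mp2\ell_{\pm1}E_\pm\mp2\ell_{\pm3}E_\mp,\quad \ell_{\pm1}=E_\mp(k_\pm)+E_\pm(k_0),\quad\ell_{\pm3}=E_\pm(k_\pm). \tag{20}$$
Applying $\delta$ to (20) gives $\delta(k_\pm)=\pm2nk_\pm$, that is, $\ell_{\pm2}=0$. The vector field part of (20) gives $k_{0,u}=0$ in the first case of (11) and $k_{0,u}=2k_{\pm,u}$ in the second. Thus $\ell_0=0$, and (19) yields $TE_\pm=\pm j_0E_\pm$. If $j_0$ is constant, applying $T$ to (20) gives $T(k_\pm)=\pm2j_0k_\pm$.

Suppose $k_0,k_\pm,j_0$ are constant, as is automatic when $H_{22}=0$. Then (15) becomes
$$\theta_t=\theta_3-\tfrac12\theta_1^3-\tfrac32n\theta_1^2+(k_0-n^2-3k_+z^2-3k_-z^{-2})\theta_1+g, \tag{21}$$
where $g$ is constant and $n=g=0$ unless $k_+=k_-=0$. The classical substitution $v=\theta_1+n+\sqrt{2k_+}\,z+\sqrt{2k_-}\,z^{-1}$ leads to the modified KdV equation, and the Miura map then leads to KdV [10].

It remains to treat the cases (11). With $\tau=T(u)$, the equation $u_t=\mathcal B(u)$ reads, respectively,
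$$u_t=u_3-\frac{3u_2^2}{2\xi}-k_+\xi^3+k_0\xi+\frac{3k_-}{\xi}+\tau,\qquad u_t=u_3-\frac{3\xi u_2^2}{2(\xi^2+1)}+k\sinh\theta-k_\theta\cosh\theta+\tau. \tag{22}$$
The vector field part of $TE_\pm=\pm j_0E_\pm$ gives $j_0=-\tau_u$ in the first case and $j_0=\tau_u=0$ in the second. In the first case $\tau_u=0$ follows from $[\delta,T]=0$ if $\gamma\neq0$, and can be achieved by the choice of $u$ if $\gamma=0$. So $j_0=0$. If $\gamma$ or $\tau$ is nonzero, then $\delta(k_\pm)=T(k_\pm)=0$ makes all the $k$'s constant, and we have (21). Let $\gamma=\tau=0$.

In the first case a change of $u$ adds a Schwarzian derivative to $k_+$, so we may take $k_+=0$. Then (20) reads $p_{uuu}=0$ and $[p,[p,p_u]]=2k_-p_u-k_{-,u}p$. The left side of the last relation is a polynomial of degree at most four. Since $p,p_u,p_{uu}$ are independent, five derivatives give $\partial_u^5k_-=0$. This is the Krichever–Novikov equation.

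In the second case let subscripts denote $u$-derivatives. Put $q=2(k_++k_-)$ and $\varepsilon=2(k_+-k_-)$, which is constant. Then (20) says that $h=[p,p_1]-\varepsilon p$ is constant and
$$[h,p]=Mp,\qquad M=\partial_u^3-2q\partial_u-q_1. \tag{23}$$
For $w=[p,p_1]$, $b=[p_1,p_2]$ and $r=[p_2,p_3]$, the Leibniz rule gives
$$\begin{gathered}[p,p_2]=w_1,\quad[p,p_3]=w_2-b,\quad[p,p_4]=w_3-2b_1,\quad[p,p_6]=w_5-4b_3+3r_1,\\ [p_1,p_3]=b_1,\quad[p_1,p_5]=b_3-2r_1,\quad[p_2,p_4]=r_1.\end{gathered} \tag{24}$$
Expanding $[h,h]=0$ by (23) gives $b_1=-\frac43q_1h-\varepsilon q_1p$. The Jacobi identity gives $[p,b]=(Mp)_2+\varepsilon^2p_1$, and hence $[p_1,b]=[p,b]_1-\frac43q_1Mp$. We compute $[h,b]$ twice, first by expanding $b$ and then by expanding $h$. Modulo $\varepsilon\langle p,p_1\rangle$,
$$\begin{aligned}[h,b]&\equiv b_3-3r_1-2qb_1-8q_1b+q_3h,\\ [h,b]&\equiv-5b_3+5r_1+6qb_1+\tfrac{40}3q_1b+(\tfrac83qq_1-6q_3)h-\tfrac{10}3\varepsilon q_1p_2.\end{aligned} \tag{25}$$
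Eliminating $r_1$ gives $[h,b]\equiv Jh$, where $J=(q_3-8qq_1)/24$. Differentiating this relation shows that $\varepsilon q_1Mp\in\Delta_3$. But $p_3\notin\Delta_3$ by (18) and (20), so $\varepsilon q_1=0$.

If $q_1=0$ we again have (21). If $\varepsilon=0$, the constant element $\tilde b=b+\frac43qh$ satisfies $[\tilde b,p]=-LMp$, where $L=\partial_u^2-\frac43q$. Hence
$$JMp=[[h,\tilde b],p]=[M,L]Mp=-8JMp.$$
So $q_3=8qq_1$, and (22) is the Calogero–Degasperis equation.

*Types (a) and (c).* Now put $E=\mathrm{ad}\,e$, $e_k=\delta^ke$, $w=[e,e_1]$, $b=[e_1,e_2]$ and $r=[e_2,e_3]$. The identities (24) hold with $\delta$ as the derivation. Let $W=\langle e,e',e'',\dots\rangle$, where $e'=e_1$ and $e''=e_2+vw$. In type (c) we use the coordinates $u,v,v_1,\dots$. In type (a) we use $v,v_1,\dots$ and drop all $u$-derivatives.

Compatibility is $v_te=B'$. Since $[\partial_u,\nabla]=\chi_u\partial_u$,
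$$(v_t)_u\,e=(B_u)'+\chi_uB_u. \tag{26}$$
If $B_u\in W$, then (P) and (26) force $B_u=0$ and $(v_t)_u=0$. In that event $v$ obeys an equation of the form (1) with a pair of type (a), and we say that the pair *descends*. We shall use the following observation twice.

**(O)** *If $h_u\in W$, $(\nabla-m)^2h\in W$ and $(\nabla-m)h\notin W$, then $h,h'$ are independent modulo $W$, and $m_u=0$.*

Indeed, $(\nabla-m)h\equiv fh$ would give $Df+f^2=0$, whose only solution in $\mathcal F$ is $f=0$. The second claim follows by applying $\partial_u$ to $h''-2mh'+(m^2-Dm)h\equiv0$.

Splitting $v_te=B'$ with respect to the derivatives of $v$ gives
$$B=(v_2+Da+f)e-(v_1+a)e_1+ve_2+\tfrac12v^2w+T(u),\qquad v_t=v_3+D^2a+Df+g, \tag{27}$$
$$ve_3+\tfrac32v^2\delta w+\tfrac12v^3Ew+\chi T_u+[\delta+ve,T]=ae''-fe_1+ge, \tag{28}$$
where $a,f,g$ are functions of $u,v$. Three $v$-derivatives of (28) give
$$3Ew=a_{vvv}e''+3a_{vv}w-f_{vvv}e_1+g_{vvv}e.$$
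If $e_2\in\langle e,e_1,w\rangle$, this span also contains $Ew$ and $\delta w=Ee_2$, contrary to (P). So either $w\in\langle e,e_1\rangle$ or $e,e_1,e_2,w$ are independent. In both cases $a$ is quadratic and $f,g$ are cubic in $v$. Absorbing the free terms of $a$ and $f$, write
$$a=\tfrac32(\kappa v^2+\mu v),\quad f=f_1v-\tfrac32\beta_1v^2-\tfrac12\alpha_1v^3,\quad g=g_0+g_1v+\tfrac32\beta_0v^2+\tfrac12\alpha_0v^3.$$
With $\zeta=-\frac23T_u$, equation (28) becomes
$$Ew=3\kappa w+\alpha_1e_1+\alpha_0e, \tag{29}$$
$$\delta w=\zeta+\kappa e_2+\mu w+\beta_1e_1+\beta_0e, \tag{30}$$
$$Te=e_3-\tfrac32\mu e_2+f_1e_1-g_1e-\tfrac32\chi_1\zeta,\qquad[\delta,T]=g_0e+\tfrac32\chi_0\zeta. \tag{31}$$

Suppose that a pair of type (c) does not descend, so that $\zeta\notin W$. From $u_1=\chi$ we have $\chi_vv_t+\chi_uK=DK$. Its $v_2$ terms give
$$K=\chi_vv_2-v_1^2+\big((a_v+\chi_u)\chi_v-\chi\chi_{uv}\big)v_1+K^0(u,v),$$
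and its $v_1^2$ terms then give $\chi_u=-m$, where $m=\frac23a_v=2\kappa v+\mu$. By (29), (30) and (26), we have $(\nabla-m)w\equiv\zeta$ and $(\nabla-m)\zeta\equiv0$ modulo $W$. So (O) shows that $\kappa,\mu$ are constant and that $e,e_1,e_2,e_3,w,\zeta$ are independent.

By (30), $\zeta_u=-\beta_{1,u}e_1-\beta_{0,u}e$. Differentiating the two equations (31) twice in $u$ gives first $\beta_{1,u}=0$ and then $\beta_{0,u}=0$. So $\zeta$ is constant, and the first derivatives of (31) are
$$E\zeta=2\kappa\zeta-\nu_1e_1-\nu_0e,\qquad\delta\zeta=\mu\zeta+\eta e, \tag{32}$$
with constants $\nu_1=-\frac23f_{1,u}$, $\nu_0=\frac23g_{1,u}$ and $\eta=-\frac23g_{0,u}$.

We treat such a pair together with the pairs of type (a) for which $e,e_1,e_2,w$ are independent. For the latter, $\zeta=\nu_i=\eta=0$. From $[e_1,w]=\delta Ew-E\delta w$ we get
$$[e_1,w]=(2\kappa^2+\alpha_1)e_2-(\kappa\mu+\beta_1)w+(2\kappa\beta_1+\alpha_0-\mu\alpha_1+\nu_1)e_1+(2\kappa\beta_0-\mu\alpha_0+\nu_0)e. \tag{33}$$
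The Jacobi identity for $e,e_1,w$ reads $(E-3\kappa)[e_1,w]=-\alpha_0w$.

Let $\kappa\ne0$, and shift $v$ so that $\mu=0$. The Jacobi identity gives
$$\alpha_1=-2\kappa^2,\quad\alpha_0=\nu_1,\quad2\kappa\beta_1=-3\nu_1,\quad3\kappa(2\kappa\beta_0+\nu_0)=-\alpha_0\beta_1.$$
By (32), $[\zeta,e_1]=\nu_1e_2+\nu_0e_1-2\kappa\eta e$ and $[\zeta,w]=\nu_1\delta w+2\nu_0w-2\kappa[\zeta,e_1]$. The bracket of $\zeta$ with (29) is
$$(E-5\kappa)[\zeta,w]+\nu_1[e_1,w]+\nu_0Ew=\alpha_1[\zeta,e_1]+\alpha_0[\zeta,e].$$
Its components along $e_2$, $w$ and $e$ give in turn $\nu_1=0$, $\nu_0=0$ and $\eta=0$. Then $\langle w-\kappa e_1,\zeta\rangle$ violates (P).

So $\kappa=0$, and the Jacobi identity gives
$$\alpha_1\zeta=0,\qquad\nu_1=-2\alpha_0,\qquad\alpha_1\beta_0=\alpha_0\beta_1. \tag{34}$$
Any element $\zeta$ obeying (32) with $\kappa=0$ satisfies
$$[\zeta,\delta h]=(\delta-\mu)[\zeta,h]-\eta Eh,\qquad[\zeta,w]=\nu_1(\delta-\mu)w+2\nu_0w. \tag{35}$$

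For the pair of type (c) we have $\alpha_1=0$. The $\zeta$ and $w$ components of the bracket of $\zeta$ with (30) give $2\nu_0=\mu\nu_1$ and $\mu\nu_0=0$. Hence $\nu_0=\mu\nu_1=0$.

If $\alpha_0=0$, then $(v_t)_u=-\frac32\eta$. The $u$-derivative of $\chi_vv_t+\chi_uK=DK$ is $-\frac32\eta\chi_v=D(K_u)$. So $K_u$ depends on $u$ alone and $-\frac32\eta\chi_v=\chi K_{uu}$. Comparing degrees in $v$ gives $\eta=0$, and $\langle\zeta\rangle$ violates (P).

If $\alpha_0\ne0$, scale it to 1. Then $\mu=\beta_1=0$, and
$$[w,e]=-e,\qquad[\zeta,e]=-2e_1,\qquad[w,\zeta]=2\zeta+2\beta_0e.$$
So $\mathrm{ad}\,w$ is diagonalizable on the Lie algebra generated by $e$ and $\zeta+\frac23\beta_0e$, whose weights are $-1$ and $2$. Let $I_j$ be the sum of the weight spaces of weight at most $j$. Then $EI_j\subset I_{j-1}$ and $\delta I_j\subset I_{j+2}$.

From (31) and (24), $Tw\equiv-3\delta b$ modulo $I_3$. Applying $T$ to $Ew=e$ therefore gives $E\delta b\equiv-2e_3$ modulo $I_4$. Also $Eb=[w,e_2]+[e_1,\delta w]\equiv5e_2$ modulo $I_2$. Hence $[e_1,b]=\delta Eb-E\delta b\equiv7e_3$ modulo $I_4$. Applying $E$ gives $9b\equiv-7b$ modulo $I_3$. Thus $b\in I_3$, and two more applications of $E$ give $e_2\in I_2$ and $\zeta\in I_1$, which is false. So every pair of type (c) descends.

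We continue with type (a). Replace $T$ by $T-f_1\delta$ and put $\omega=\delta^3-\frac32\mu\delta^2-g_1$. Then (31) and (24) give
$$Te=\omega e,\quad Te_1=\omega e_1,\quad Tw=(\omega-g_1)w-3(\delta-\mu)b,\quad\delta T-T\delta=g_0E. \tag{36}$$
First let $e,e_1,e_2,w$ be independent. Then $\kappa=0$, and $\alpha_0=0$ by (34).

If $\alpha_1=0$, put $\beta=\beta_0+\mu\beta_1$. It is nonzero, since otherwise $\langle w-\beta_1e\rangle$ violates (P). The element $h=(w-\beta_1e)/\beta$ satisfies $(\delta-\mu)h=e$ and $Eh=0$. Hence $[h,e_1]=0$, $[h,e_2]=-w$ and $[h,e_3]=(\mu-2\delta)w$. It follows that $\tilde\zeta=\frac13(T-\omega)h$ satisfies
$$\delta\tilde\zeta=\mu\tilde\zeta,\qquad[\tilde\zeta,e]=(\delta-\mu)w=\beta_1e_1+\beta_0e.$$
By (35), the bracket of $\tilde\zeta$ with (30) is $(\beta_0-\mu\beta_1)(\delta-\mu)w=2\mu\beta_0w$. This forces $\beta=0$, a contradiction.

If $\alpha_1\ne0$, shift and scale $v$ so that $\beta_1=0$ and $\alpha_1=-1$. Then $\beta_0=0$. The elements $w_\pm=w\pm ie_1$ satisfy $Ew_\pm=\pm iw_\pm$. So $E$ is diagonalizable on the Lie algebra $\mathfrak a$ generated by $e,w_\pm$, which is invariant under $\delta$ and $T$. Applying $T$ to $Ew_\pm=\pm iw_\pm$ shows that the part of $Te$ of $E$-weight zero commutes with $w_\pm$.

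With $h=[w,e_1]$ we have $e_2=h+\mu e_1$ and $e_3=[w,h]+3\mu h+\mu^2e_1$, so that part is $\frac32\mu h-g_1e$. If $\mu\neq0$, then $\mathfrak a$ is spanned by $e,w_\pm,h$, contrary to (P). So $\mu=g_1=0$, and $\delta=\mathrm{ad}\,w$ on $\mathfrak a$. Applying $T$ to (29) and (30) gives $E\delta b=0$ and $3\delta^2b=g_0e_1$. Then $Eb=e_3$ and $[e_1,b]=e_4$, so
$$\delta b=[w,b]=Ee_4-[e_1,e_3]=-3\delta b.$$
Thus $g_0=0$, and (27) is the modified KdV equation.

Now let $w\in\langle e,e_1\rangle$. By (30), $w=\kappa e_1+\kappa_0e$. Then $Tw=\omega w$, so (36) and the Jacobi identity give
$$3(\delta-\mu)b=-g_1w,\quad Eb=2\kappa b+\kappa_0\delta w,\quad E[e_1,b]-[e_1,Eb]=\kappa[e_1,b]+\kappa_0Eb, \tag{37}$$
where $[e_1,b]=\delta Eb-E\delta b$. If $\kappa=\kappa_0=0$, then (27) is linear.

If $\kappa\ne0$, shift $v$ so that $\mu=0$. Then (37) gives $3\kappa_0(\delta^2w+2b)=\kappa g_1w$. For $\kappa_0\neq0$, this relation and its image under $\delta$ put $b$ and $e_4$ in $\langle e,\dots,e_3\rangle$, which then violates (P). So $\kappa_0=g_1=0$, and (27) is the third order Burgers equation.

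If $\kappa=0$ and $\kappa_0\neq0$, scale so that $w=e$. Then (37) gives $\mu=0$ and $\delta b=\eta e$, where now $\eta=-g_1/3$. We find successively
$$[b,e]=-e_1,\quad[b,e_1]=-e_2,\quad[b,e_2]=-e_3-\eta e,\quad[b,e_3]=-e_4-2\eta e_1,$$
$$[r,e]=e_3,\qquad[r,e_1]=e_4+3\eta e_1,\qquad Tb=\eta e_2-3\delta r+6\eta b+g_0e.$$
Applying $T$ to $\delta b=\eta e$ gives $\delta^2r=\eta^2e$, and hence $[r,e_2]=e_5+6\eta e_2$. Therefore
$$[r,b]=\eta e_2-3\delta r+9\eta b,\qquad[b,r]=-\eta e_2-\delta r+3\eta b.$$
Their sum gives $\delta r=3\eta b$, so $\delta^2r=3\eta^2e$. Thus $\eta=0$, and (27) is the KdV equation with a constant force.

*Type (b).* Here $\sigma$ is constant, and $n\ne0$ by (P). Replacing $\partial_0$ by $\partial_0+\sigma/n$ brings $A$ to the form (constant) $+\,v\sigma$, with $v=-u_1/n-\int(m/n)\,du$. So (26) and (O) apply in the new frame, with $W=\langle\sigma,\sigma',\dots\rangle$. This space contains $c$, $\hat c$ and $[A,\hat c]$. By (12), (14) and (16), the new $B_u$ equals $[\sigma,B^0]/n$ modulo $W$. To prove descent we therefore show, in the old frame, that $[\sigma,B^0]\in W$. Differentiating (16) gives $n_{uu}=0$ and $m_{uu}=-2n_u$.

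Let $n_u\ne0$. An affine change of $u$ gives $n=-u$ and $m=u^2+m_1u+m_0$. By (14) and (16),
$$A=\delta+ue+\pi\sigma,\qquad\pi=\tfrac12u^2+m_1u,\qquad[\sigma,e]=e,\qquad\delta\sigma=m_0\sigma,$$
for some constant $\delta,e$. Define $E,e_k,w$ from them as before, and let $S=\mathrm{ad}\,\sigma$. Since $Se_k=(\delta-m_0)^ke$, the Lie algebra generated by $\sigma$ and the $e_k$ is graded by the generalized eigenvalues $0,1,2,\dots$ of $S$.

By (14), $B^0\equiv ue_2+\frac12u^2w-ae_1+T$ modulo $\langle e,\sigma\rangle$, where $T$ is constant and $a$ is a polynomial with $a(0)=0$. The equation $[A,B^0]=gc$ puts $[\delta,T]$, $ET$ and $ST$ in the graded algebra, so $T$ has graded components $T_j$. In degrees three and higher this equation gives $Ew=ET_2=0$ and $T_j=0$ for $j\ge3$. In degree two it reads
$$\tfrac32u^2\delta w+(u^2\pi-ua)w+\delta T_2+uET_1+\pi ST_2=0.$$
So $\delta T_2=0$, and (P) applied to the span of the $S^kT_2$ gives $T_2=0$. Then $\delta w\in\langle w\rangle$. Since also $Ew=0$ and $Sw=2w$, (P) gives $w=0$. Degree one gives $ST_1\in\langle e,e_1,e_2\rangle$. This space now lies in $W$, so $[\sigma,B^0]\in W$.

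Let $n$ be constant, and scale it to 1. Put $X=B^0_u$. The first three derivatives of $[A,B^0]=gc$ are
$$\begin{aligned}[c,B^0]+[A,X]&=g_uc+g\sigma,\\ [\sigma,B^0]+2[c,X]+[A,X_u]&=g_{uu}c+2g_u\sigma,\\ 3[\sigma,X]+3[c,X_u]+[A,X_{uu}]&=g_{uuu}c+3g_{uu}\sigma.\end{aligned} \tag{38}$$
The second gives $[\sigma,B^0]\equiv-3(\nabla-m)h$ modulo $W$, where $h=[c,\hat c]$. Since $[c,\sigma]=(m_u+1)\sigma$, the new $u$-derivative of $h$ lies in $W$. Also $\chi_u=-m$. By (26) and (O), the pair descends unless $m$ is a constant $\mu$.

For $m=\mu$, put $e=-\sigma$ and let $\delta$ stand for $A$. Define $E,e_k,b$ as before; $e_k$ and $b$ now depend on $u$. Then $c=\mu e-e_1$, $[e,e_1]=e$, $Eb=e_1$ and $b_u=e_1-\mu e$. Moreover,
$$X=(\delta^2-\tfrac32\mu\delta+\lambda)(\mu-\delta)e,\qquad X_u=b-e_2+(\tfrac12\mu-\lambda_u)e_1+(\mu^2-\lambda+\mu\lambda_u)e.$$
The third equation of (38) becomes
$$3[e_1,b]=(3-\lambda_{uu})e_2+(g_{uuu}-9\mu-2\lambda_u+\mu\lambda_{uu})e_1+(9\mu^2+3g_{uu}-\mu g_{uuu})e.$$
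The identity $E[e_1,b]=e_1$ gives $\lambda_{uu}=0$ and $g_{uuu}=9\mu+2\lambda_u$. The $u$-derivative of the displayed equation then gives $g_{uuu}=0$.

Put $\zeta=EB^0+(\delta^3-\frac32\mu\delta^2+\lambda\delta-g_u)e$. It suffices to show that $\zeta\in W$. The first two equations of (38) give
$$\delta\zeta=\mu\zeta,\qquad\zeta\equiv3(\delta-\mu)b+\tfrac32\mu e_2+(\tfrac32\mu^2+g_{uu})e_1\pmod e.$$
Hence $[\zeta,e]=\nu_1e_1+\nu_0e$, with $\nu_1=\frac32\mu$ and $\nu_0=\frac{15}2\mu^2+2g_{uu}$. Since $w=e$, (35) gives $\nu_0=\mu\nu_1$.

If $\mu=0$, then $g_{uu}=0$ and $\zeta_u=-g_{uu}e=0$. So $\zeta'=0$, and $\zeta=0$ by (P). If $\mu\ne0$, (35) gives $[\zeta,b]\equiv\frac13\nu_1\zeta$ modulo $\langle e,e_1,e_2\rangle$. Then $0=[\zeta,\zeta]\equiv-\mu\nu_1\zeta$ modulo $\langle e,\dots,e_3\rangle\subset W$. So every pair of type (b) descends as well.

We have shown that an essential pair leads, by substitutions $v=\Phi(u,u_1)$ and up to a term $\mathrm{const}\cdot u_1$, to one of the equations
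$$u_t=u_3+c_2u_2+c_1u+c_0, \tag{39}$$
$$u_t=u_3+3uu_2+3u_1^2+3u^2u_1+c_0, \tag{40}$$
$$u_t=u_3-3uu_1+c_0, \tag{41}$$
$$u_t=u_3-\frac{3u_2^2}{2u_1}+\frac{P(u)}{u_1},\qquad P\text{ a polynomial of degree at most }4, \tag{42}$$
$$u_t=u_3-\frac{3u_1u_2^2}{2(u_1^2+1)}-q(u)u_1(u_1^2+1),\qquad q_{uuu}=8qq_u. \tag{43}$$

Conversely, the classical pairs of these equations [8,10] are essential when the spectral parameter is taken as the extra variable $y$. With matrix units $E_{ij}$, the relations (29)–(31) are solved as follows.

| Equation | $e$ | $\delta$ | $T$ |
|---|---|---|---|
| (39) | $E_{12}$ | $yE_{11}$ | $(y^3-c_2y^2-c_1)E_{11}+c_0y^{-1}E_{12}$ |
| (40) | $E_{11}$ | $yE_{11}+E_{12}$ | $y^2\delta-c_0\partial_y$ |
| (41) | $E_{12}$ | $yE_{12}+\frac12E_{21}$ | $2y\delta-c_0\partial_y$ |

In each case $C,C',C'',\dots$ have unbounded degree in $y$, so $d=\infty$.

For (42) and (43) take $\delta=T=0$; any solution of (20) then gives a pair by (12). For (42), let $p$ be an $sl_2$-valued quadratic polynomial with $\mathrm{tr}\,p^2=P/3$. This leaves $y=\mathrm{tr}\,p_u^2|_{u=0}$ free. For (43), $L$ and $M$ commute, and we take $p=\phi_+E_{12}+\phi_-E_{21}$. Here $L\phi_\pm=y\phi_\pm$ and $M\phi_\pm=\pm\varkappa\phi_\pm$, and the Wronskian is normalized to $\varkappa/2$. A finite dimensional $V$ would be a $\partial_u$-invariant Lie algebra containing $p$. It would contain all $y^j[p,p_u]$ in the first case and all $y^jp$ in the second, which is impossible.

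A substitution $v=\Phi(u,u_1)$ replaces $C$ by $\Phi_uC-(\Phi_{u_1}C)'$, so it preserves infinite rank. A term $\mathrm{const}\cdot u_1$ is supplied by adding a multiple of $\nabla$ to $\nabla_t$. The result can now be stated.

**Theorem.** *Let $H$ be analytic. Equation (1) has an essential Lax pair (2), of some order and in some number of dimensions, if and only if a finite chain of substitutions $v=\Phi(u,u_1)$ takes it, up to a term $\mathrm{const}\cdot u_1$, into one of (39)–(43). In that case it has an essential (2+1)-dimensional pair of size $2\times2$. For every other $H$, each pair (2) is, at a generic point, formally gauge equivalent to a pair with values in a finite dimensional Lie algebra.*

Equations (39)–(43) are integrable, and they occur in the list of Svinolupov and Sokolov [9], which was derived from higher symmetries and conservation laws. Neither of these was assumed here, nor was a spectral parameter. The closest earlier work on pairs of arbitrary order is that of Igonin and Manno [7]. They showed that for $u_t=u_3+f(x,t,u,u_1)$ raising the order produces only central extensions, and they described the algebras of the KdV and Krichever–Novikov equations. They also point out that for general evolution equations a Lax pair need not come with higher symmetries. We know of no earlier classification by Lax pairs that covers all $H$.

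As a first application, consider the pairs of [1]. There $A=\partial_x+u_1N(u)$ with $N=-\partial_y^{-1}\circ F_{0y}(t,y,u)$, so $C=u_1N_u-N'=0$. These pairs have rank zero, whichever solution of the KdV or Harry Dym equation is used to build them, and $u$ can be gauged out of them entirely.

No other choice gives an essential pair for the turbulence model singled out in [1], the KdV–Burgers equation
$$u_t+uu_x-\nu u_{xx}+u_{xxx}=0,\qquad\nu\ne0. \tag{44}$$
Here $H_{22}=0$, and comparison with (15) would give $\rho=n=0$. So an essential pair would be of type (a). Neither (44) nor (27) has a term $u_1u_2$, so $v$ would be affine in $u$. But no affine change turns (44) into a linear, third order Burgers, KdV or modified KdV equation. Hence every pair (2) of (44) has finite rank. The same holds for the (1+1)-dimensional Lorenz equation of [2]. Writing its field as $u^{3/2}$ removes the term $u_1u_2$ and leaves $u_1^3$ with a nonconstant coefficient, which neither (15) nor (27) allows.

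In summary, all the equations (1) have higher dimensional Lax pairs, but only those reducible to (39)–(43) have essential ones. This answers the question of [1] for its whole class of equations, as far as gauge invariant information is concerned. For any other equation of the class, a higher dimensional pair contains no more than a zero curvature representation in a finite dimensional Lie algebra. We have not classified the pairs of finite rank, which may still be useful in a fixed gauge [11]. Nor have we treated linear systems that cannot be solved for $\psi_x$ and $\psi_t$, or equations of higher order.
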